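\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\poly}{poly}
\newcommand{\sH}{\ensuremath{\mathcal{H}}}
\newcommand{\I}{\mathrm{I}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{A short proof of the Goldwasser--Hansen theorem on polychromatic colorings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-coloring of $K_n$ is polychromatic for a family of subgraphs if each member of the family sees every color. Goldwasser and Hansen found the largest possible number of colors for matchings on $n-q$ vertices, for $2$-regular graphs on at least $n-q$ vertices, and for cycles of length $n-q$. They showed that, outside one range for cycles, it is attained by a coloring which is simply-ordered up to at most two edges. We give a short proof that treats the three families together. It assigns disjoint vertex sets to the colors and counts the edges between them.
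\end{abstract}

\maketitle

\section{Introduction}

Let $\sH$ be a family of subgraphs of $K_n$. An edge-coloring of $K_n$ is \emph{$\sH$-polychromatic} if each color it uses occurs in each member of $\sH$. We write $\poly_\sH(K_n)$ for the maximum number of colors in such a coloring, and call the colorings attaining it \emph{optimal}.

Axenovich \emph{et al.} \cite{A} computed this number for perfect matchings, and estimated it up to an additive constant for $2$-factors and Hamiltonian cycles. Goldwasser and Hansen \cite{GH} obtained the exact values, also when the subgraphs may omit $q$ vertices. Their proof recolors an optimal coloring until it is ordered. This takes a long analysis of the vertices of maximum monochromatic degree, two theorems on cycles in bipartite graphs, a characterization of the ordered polychromatic colorings, and a procedure for rearranging their blocks.

The same problem has been studied in the language of Ramsey numbers. Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} settled the case of matchings, using Berge's formula to find disjoint vertex sets whose sizes obey a doubling recursion. Buci\'c and Khamseh \cite{BK} settled the case of paths. Khamseh and Safareh \cite{KS} recently treated cycles with three colors, and their argument is the closest to ours. They take closures of the graphs avoiding one color, bound the number of edges leaving the clique of vertices of degree at least $n/2$, and count pairs. In that setting they prove counterparts of Lemmas \ref{lem:clique}(a) and \ref{lem:disjoint} below.

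In this paper we prove the theorem of Goldwasser and Hansen without modifying the given coloring. For each color $i$ we enlarge the graph of edges not colored $i$ to a maximal graph $G_i$ with no member of $\sH$, and let $A_i$ be the complement of a suitable maximal clique of $G_i$. The sets $A_i$ are disjoint, and each vertex of $A_i$ sends at most $\abs{A_i}-q$ edges of $G_i$ out of $A_i$. As each edge between $A_i$ and $A_j$ lies in $G_i$ or $G_j$, the sets must grow geometrically, and one induction gives all the exact bounds. The only result we quote is the two-color Ramsey number of a cycle. As in \cite{GH}, it serves only to decide between polychromatic numbers $1$ and $2$ for cycles.

Sections \ref{sec:main} and \ref{sec:def} contain the statements and definitions, and Section \ref{sec:lemmas} contains the four lemmas on which the proof rests. Section \ref{sec:colorings} gives the colorings. The upper bound is proved for matchings in Section \ref{sec:match}, and for the other two families in Sections \ref{sec:cycles} and \ref{sec:proofs}.

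\section{Main Results}\label{sec:main}

Throughout, $q\geq0$ is an integer, $c=n-q$, and $V=V(K_n)$. The families are
\begin{enumerate}
\item $F_q$, the matchings covering exactly $c$ vertices;
\item $R_q$, the $2$-regular subgraphs with at least $c$ vertices;
\item $C_q$, the cycles with exactly $c$ vertices.
\end{enumerate}
An edge-coloring is \emph{simply-ordered} if $V$ can be partitioned into \emph{blocks} $M_1,\dots,M_k$ so that the color of each edge is the index of the first block it meets.

\begin{theorem}\label{thm:F}
If $n-q$ is positive and even, then $\poly_{F_q}(K_n)=\floor{\log_2\frac{n+q+1}{q+1}}$, and some optimal coloring is simply-ordered.
\end{theorem}

\begin{theorem}\label{thm:R}
If $n\geq q+3$, then
\[
\poly_{R_q}(K_n)=\begin{cases}
\floor{\log_2 (2n+2)} & \text{if } q=0,\\[2pt]
\floor{\log_2\frac{2(n+2)}{3}} & \text{if } q=1,\\[4pt]
\floor{\log_2\frac{n+q+1}{q+1}} & \text{if } q\geq2.
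\end{cases}
\]
Some optimal coloring arises from a simply-ordered one by recoloring one edge if $q=0$, two edges if $q=1$, and no edge if $q\geq2$.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $n\geq q+4$. If $q\geq2$, $n-q$ is odd and $2q+2\leq n\leq 3q+2$, then $\poly_{C_q}(K_n)=2$. In all other cases
\[
\poly_{C_q}(K_n)=\begin{cases}
\floor{\log_2\frac{8(n-1)}{3}} & \text{if } q=0,\\[4pt]
\floor{\log_2\frac{4n}{5}} & \text{if } q=1,\\[4pt]
\floor{\log_2\frac{2(n+q-1)}{2q+1}} & \text{if } q\geq2,
\end{cases}
\]
and some optimal coloring has the form described in Theorem \ref{thm:R}.
\end{theorem}

These are Theorems 2.1--2.4 of \cite{GH} together with the resulting formulas. (For $n=3$ we have $C_0=R_0$.) One boundary case listed there, $C_1$ with $n=4$, has to be excluded because the statement fails for it. The optimal coloring is then the proper $3$-edge-coloring of $K_4$, which differs from every simply-ordered coloring in at least three edges.

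\section{Definitions}\label{sec:def}

Let $L_q$ be the family of cycles with at least $c$ vertices. In this section and the next, $\sH$ is $F_q$, $R_q$ or $L_q$, with $c$ positive and even in the first case and $c\geq3$ in the others. A graph $G$ on $V$ is \emph{saturated} if it contains no member of $\sH$, but adding any missing edge creates one. We write $x\sim y$ for adjacency in $G$.

Let $G$ be saturated and $\sH\in\{R_q,L_q\}$. An \emph{$xy$-chain} is a subgraph $P$ of $G$ with at least $c$ vertices which consists of a path from $x$ to $y$ on at least three vertices and, if $\sH=R_q$, possibly some cycles, all pairwise disjoint. Since $G$ is saturated, an $xy$-chain exists if and only if $x$ and $y$ are distinct and nonadjacent.

Direct the path from $x$ to $y$, direct each cycle cyclically, and let $v^+$ be the successor of $v\neq y$. A \emph{segment} of $P$ is a walk $u,u^+,\dots,w$ with at least one edge and no repeated edge; on a cycle, $u=w$ is allowed. Suppose that $u\sim y$ and $w\sim x$. Then $u,w\notin\{x,y\}$. Deleting the edges and inner vertices of the segment and adding $uy$ and $wx$ gives a $2$-regular subgraph of $G$, which is a cycle if $P$ is a path. It is not in $\sH$, so we have the following rule.
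\begin{enumerate}[label=(S)]
\item If a segment starts at a neighbor of $y$ and ends at a neighbor of $x$, then deleting its inner vertices from $P$ leaves fewer than $c$ vertices. In particular, it has an inner vertex.
\end{enumerate}

\section{Clique and Counting Lemmas}\label{sec:lemmas}

The first lemma is Ore's argument \cite{O}, as used in the closure method of Bondy and Chv\'atal \cite{BC}. The second follows a long path into a clique, in the manner of Kopylov \cite{K}.

\begin{lem}\label{lem:ore}
If $x,y$ are nonadjacent in a saturated graph, then $\deg x+\deg y\leq n-1$. If $\sH=F_q$, then $\deg x+\deg y\leq c-2$.
\end{lem}

\begin{proof}
If $\sH=F_q$, there is a matching on $c-2$ vertices avoiding $x$ and $y$. As there is no larger matching, $x$ and $y$ together send at most two edges to each of its edges, and none elsewhere. In the other cases take an $xy$-chain $P$. Then
\begin{enumerate}[label=(\roman*)]
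\item a vertex outside $P$ is adjacent to at most one of $x,y$, or it would close $P$ to a member of $\sH$;
\item for $v\neq y$ in $P$, at most one of $v\sim y$ and $v^+\sim x$ holds, by (S).
\end{enumerate}
These $n-1$ statements account for all edges at $x$ and $y$.
\end{proof}

\begin{lem}\label{lem:clique}
Let $W$ be a maximal clique of a saturated graph, let $A=V\setminus W$, and let $d=c-\abs W=\abs A-q$. Then $d\geq1$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each vertex of $A$ has at most $d$ neighbors in $W$.
\item If $\sH=F_q$, each vertex of $A$ has at most $d-1$ neighbors in $W$.
\item If $\sH=R_q$ and $2\leq d\leq\abs W-3$, at most one vertex of $A$ has $d$ neighbors in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
A clique on $c$ vertices contains a member of $\sH$, so $d\geq1$. Let $x\in A$ and choose $y\in W$ not adjacent to $x$. If $\sH=F_q$, Lemma \ref{lem:ore} gives $\deg x\leq c-2-(\abs W-1)=d-1$. This proves (b), and we now assume $\sH\neq F_q$.

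(a) Suppose $x$ has $p\geq2$ neighbors in $W$. Take an $xy$-chain, prolong its path through the vertices of $W$ that the chain misses, and rename the last vertex $y$. Let $w\in W$ be a neighbor of $x$ other than the first vertex of $W$ on the path, and let $Q_w$ be the shortest segment that starts in $W$ and ends at $w$. This gives at least $p-1$ segments. They have distinct starts and distinct ends, and their interiors are disjoint from each other and from $W\cup\{x\}$. Each starts at a neighbor of $y$, so by (S) each has an inner vertex. Deleting the interior of one of them leaves $W$, $x$, and at least $p-2$ further vertices. By (S) again, $\abs W+p-1<c$, so $p\leq d$.

(c) Suppose $x$ and $x'$ both have $d$ neighbors in $W$. Keep $d-2$ of the segments $Q_w$ that avoid $x'$. Each of $x,x'$ has two neighbors in $W$ which start no kept segment, and two which end no kept segment. Hence we can choose paths $uxw$ and $u'x'w'$ with ends in $W$, where $u,u'$ start no kept segment, $w,w'$ end none, and
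\[
u\neq w,\qquad w\neq w',\qquad w'\neq u',\qquad u'\neq u.
\]
Indeed, this asks for a proper coloring of a $4$-cycle from lists of size two. If the lists are equal, alternate. Otherwise give one vertex a color missing from the list of a neighbor, and go around greedily, ending at that neighbor.

We now have $d$ walks with distinct starts and distinct ends in $W$, and with disjoint nonempty interiors outside $W$. Their union consists of disjoint cycles and paths, and the paths end in $W$. If there is a path, use edges of $W$ to join all the paths and all unused vertices of $W$ into one cycle. If there is none, exactly $d$ vertices of $W$ are used, and the remaining $\abs W-d\geq3$ vertices span a cycle. Either way we get a $2$-regular subgraph with at least $\abs W+d=c$ vertices, a contradiction.
\end{proof}

Now fix an $\sH$-polychromatic coloring with colors $1,\dots,k$. For each $i$, extend the graph of edges not colored $i$ to a saturated graph $G_i$. Then \emph{each edge of $K_n$ is missing from at most one $G_i$}.

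\begin{lem}\label{lem:disjoint}
If $\sH=F_q$, or $q\geq1$, or $k\geq4$, then there are maximal cliques $W_i$ of $G_i$ whose complements $A_i=V\setminus W_i$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $h=(n-1)/2$, let $U_i$ be the set of vertices of degree at most $h$ in $G_i$, and let $D_i$ be the set of vertices lying in $U_i$ and in no other $U_j$. The $D_i$ are disjoint, so it suffices to show that $V\setminus D_i$ is a clique of $G_i$.

Call $v$ \emph{split} if $v\in U_i\cap U_j$ for some $i\neq j$. Then exactly $h$ edges at $v$ are missing from $G_i$, the other $h$ are missing from $G_j$, and $v$ lies in no third set. By Lemma \ref{lem:ore},
\begin{equation}\label{eq:split}
\text{the $h$ non-neighbors of $v$ in $G_i$ lie in $U_i$, and its $h$ neighbors in $G_i$ lie in $U_j$.}
\end{equation}

Suppose $x,y\notin D_i$ are nonadjacent in $G_i$. Both have degree at least $h$ in $G_i$. So by Lemma \ref{lem:ore} we have $\sH\neq F_q$, both degrees equal $h$, and both vertices are split.

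First let $q=0$, and say $x\in U_i\cap U_j$. By \eqref{eq:split}, $U_i\cup U_j=V$. Every $U_l$ is nonempty by Lemma \ref{lem:ore}, so it contains a split vertex, and then $\abs{U_l}>n/2$ by \eqref{eq:split}. No vertex lies in three of these sets, so $k\leq3$, a contradiction.

Now let $q\geq1$, and work in $G_i$. Choose $x,y\notin D_i$ and an $xy$-chain $P$ with as many vertices as possible. Since $\deg x+\deg y=n-1$, statements (i) and (ii) in the proof of Lemma \ref{lem:ore} hold with ``exactly one''. A vertex outside $P$ would thus be adjacent to $x$ or $y$, would lie outside $D_i$ by \eqref{eq:split}, and would prolong $P$. Hence $P$ spans $V$.

Let $N$ consist of $y$ and its neighbors. If $v\sim y$ and $v^+\notin N$, then $v^{++}\sim x$ by (ii), which contradicts (S) because $n-1\geq c$. So $N$ is closed under taking successors. Thus $X=V\setminus N$ and $Y=\{v^+:v\sim y\}$ are disjoint sets of size $h$. For $u\in X$ we have $u^+\sim x$ by (ii), and replacing $uu^+$ by $xu^+$ gives a $uy$-chain. Only edges inside $X$ change direction, so (S), applied to the edges $vv^+$ with $v\sim y$ in this chain, shows that $u$ has no neighbor in $Y$. Hence all edges between $X$ and $Y$ lie in $G_j$ for $j\neq i$. They contain a cycle of length $2h=n-1\geq c$, a contradiction.
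\end{proof}

Take the sets of Lemma \ref{lem:disjoint}, put $a_i=\abs{A_i}$, and number the colors so that $a_1\leq\dots\leq a_k$. Let $\ell_i$ be the number of edges of $G_i$ between $A_i$ and $W_i$. Lemma \ref{lem:clique} gives
\begin{equation}\label{eq:ell}
a_i\geq q+1\qquad\text{and}\qquad \ell_i\leq a_i(a_i-q).
\end{equation}
Let $S_m=a_1+\dots+a_m$. Each edge between $A_i$ and $A_j$ is counted by $\ell_i$ or by $\ell_j$, so
\[
\Phi_m:=\sum_{i\leq m}\ell_i-\sum_{i<j\leq m}a_ia_j\geq0\qquad(1\leq m\leq k).
\]
For integers $s$ and $e$, let $\I_m(s,e)$ be the statement
\[
S_m\geq s\qquad\text{and}\qquad\Phi_m\leq a_m(S_m-s)+e.
\]
It stays true if $s$ is decreased or $e$ is increased. The next lemma shows that $s$ doubles at each step, provided that the error $e$ is small.

\begin{lem}\label{lem:count}
Suppose $m<k$ and $\I_m(s,e)$ holds, and write $a=a_{m+1}$.
\begin{enumerate}[label=(\alph*)]
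\item $0\leq\Phi_{m+1}\leq\ell_{m+1}-as+e$.
\item If $t,f$ are integers with $\ell_{m+1}\leq a(a-t)+f$ and $e+f<s+t-1$, then $a\geq s+t$ and $\I_{m+1}(2s+t,e+f)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $\Phi_{m+1}=\Phi_m+\ell_{m+1}-aS_m$ and $\Phi_m\leq a(S_m-s)+e$. In (b) it gives
\[
0\leq\Phi_{m+1}\leq a(a-s-t)+e+f.
\]
If $1\leq a<s+t$, then $a(s+t-a)\geq s+t-1>e+f$, which is impossible. So $0\leq a-s-t\leq S_{m+1}-(2s+t)$, and $\I_{m+1}(2s+t,e+f)$ follows.
\end{proof}

\section{Optimal Polychromatic Colorings}\label{sec:colorings}

The colorings are those of \cite{A,GH}, and we describe them all at once. Let $r=1$ if $\sH=F_q$ or $q\geq2$. Otherwise let $r=3$ if $q=0$, and $r=2$ if $q=1$. Let $\delta=q+1$ for $F_q$ and $R_q$, and $\delta=q$ for $C_q$ and $L_q$. Define
\[
s_m=m(q+1)\quad(0\leq m\leq r),\qquad s_{m+1}=2s_m+\delta\quad(m\geq r).
\]
Then $s_m+\delta=2^{m-r}(s_r+\delta)$ for $m\geq r$. So each logarithmic formula in Section \ref{sec:main} is the largest $k$ with $s_k\leq n$ (for $F_q$ and $R_q$) or $s_k<n$ (for $C_q$). This $k$ is at least $r$ in the stated ranges. For $k>r$, the condition in all three cases is
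\begin{equation}\label{eq:goal}
n\geq 2s_{k-1}+q+1.
\end{equation}

Let $k$ be given by the formula. Take the simply-ordered coloring of $v_1,\dots,v_n$ with consecutive blocks of sizes $\abs{M_i}=s_i-s_{i-1}$ for $i<k$ and $\abs{M_k}=n-s_{k-1}$. If $r=3$, recolor $v_1v_3$ with color $3$. If $r=2$, recolor $v_1v_3$ and $v_2v_4$ with color $2$. We check that every $H\in\sH$ has an edge of each color $i$.

If $i\leq r$, the first $q+1$ vertices of $M_i$ each meet at most one edge of another color, and none if $r=1$. One of them lies in $H$, so $H$ has color $i$.

Suppose $i>r$ and $H$ misses color $i$. Let $T$ be the union of the earlier blocks, so $\abs T=s_{i-1}$. Every edge of $H$ meeting $M_i$ goes to $T$. As $H$ is regular and omits at most $q$ vertices, $\abs{M_i}\leq\abs T+q$. This is possible only if $\sH=C_q$, $i<k$ and equality holds. Then all omitted vertices lie in $M_i$, and every edge of $H$ meeting $T$ goes to $M_i$. So $H$ has no edge from $T\cup M_i$ to the later blocks and is disconnected, a contradiction.

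It remains to prove the upper bounds, that is, to derive \eqref{eq:goal} from a polychromatic coloring with $k>r$ colors.

\section{Proof of Theorem \ref{thm:F} on Matchings}\label{sec:match}

By Lemma \ref{lem:clique}(b), $\ell_i\leq a_i(a_i-q-1)$ for all $i$. In particular $\I_1(q+1,0)$ holds. Lemma \ref{lem:count}(b), with $t=q+1$ and $f=0$, gives $\I_m(s_m,0)$ for $m=2,\dots,k$ in turn. Hence $n\geq S_k\geq s_k$.\qed

\section{Two Results on Cycles}\label{sec:cycles}

\begin{theorem}[Chartrand and Schuster \cite{CS}, Rosta \cite{Ro}, Faudree and Schelp \cite{FS}]\label{thm:ramsey}
The least $n$ for which every $2$-coloring of the edges of $K_n$ has a monochromatic $c$-cycle is $6$ if $c=4$, is $2c-1$ if $c\geq5$ is odd, and is $3c/2-1$ if $c\geq6$ is even.
\end{theorem}

The next lemma is Theorem 2.6 of \cite{GH}. We include a proof, which is a condensed form of the one given there.

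\begin{lem}\label{lem:long}
If $c\geq4$, a $C_q$-polychromatic coloring with at least three colors is $L_q$-polychromatic.
\end{lem}

\begin{proof}
Otherwise, for some $m\geq4$, every $m$-cycle has all colors while some $(m+1)$-cycle misses a color $t$. All chords joining vertices at distance two on this cycle have color $t$. No path on $m$ vertices is monochromatic, since it would close to an $m$-cycle with at most two colors. So $m+1$ is even, the chords form two cycles with vertex sets $X$ and $Y$ of size $(m+1)/2\geq3$, and no $X$--$Y$ edge has color $t$.

Each edge inside $X$ or $Y$ lies on an $m$-cycle whose other edges are $X$--$Y$ edges, so it has color $t$. Hence any two disjoint $X$--$Y$ edges lie on an $m$-cycle whose other edges have color $t$. Thus there are exactly two colors besides $t$, and disjoint $X$--$Y$ edges have different colors. This is impossible for three pairwise disjoint $X$--$Y$ edges.
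\end{proof}

\section{Main Lemma and Proofs of Theorems}\label{sec:proofs}

\begin{lem}\label{lem:main}
Let $c\geq3$ and $k>r$. If $K_n$ has an $R_q$-polychromatic $k$-coloring, or an $L_q$-polychromatic $k$-coloring with $k\geq3$, then \eqref{eq:goal} holds.
\end{lem}

\begin{proof}
Lemma \ref{lem:disjoint} applies, and we use the notation that follows it. Call $m\geq r$ \emph{good} if $\I_m(s_m,s_m+q-2)$ holds. We first show that it is enough to find one good $m<k$.

Let $m<k$ be good. By \eqref{eq:ell} and Lemma \ref{lem:count}(b), with $t=q$ and $f=0$,
\begin{equation}\label{eq:next}
a_{m+1}\geq s_m+q,
\end{equation}
and if $\sH=L_q$ then $m+1$ is good. Suppose $\sH=R_q$ and $m+1<k$. Then $d=a_{m+1}-q\geq s_m\geq3$ and $\abs{W_{m+1}}\geq a_{m+2}+S_m\geq d+3$. So Lemma \ref{lem:clique}(c) gives $\ell_{m+1}\leq a_{m+1}(a_{m+1}-q-1)+1$. Lemma \ref{lem:count}(b), with $t=q+1$ and $f=1$, shows that $m+1$ is good in this case too. By induction, $k-1$ is good.

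A vertex of $A_k$ has at most $c-\abs{W_k}$ neighbors in $W_k$ by Lemma \ref{lem:clique}(a), and at most $\abs{W_k}-1$ because $W_k$ is maximal. So it has at most $b=\floor{(c-1)/2}$. By Lemma \ref{lem:count}(a) and \eqref{eq:next},
\[
0\leq a_k(b-s_{k-1})+s_{k-1}+q-2<a_k(b-s_{k-1}+1).
\]
Hence $b\geq s_{k-1}$, which is \eqref{eq:goal}.

To find a good $m<k$, note that by \eqref{eq:ell}
\[
0\leq\Phi_2\leq a_2(a_1-q)+a_2(a_2-q)-a_1a_2=a_2(a_2-2q),
\]
so $\I_2(a_1+2q,0)$ holds.

\begin{case}
$q=0$. Lemma \ref{lem:count}(a) gives $\Phi_3\leq a_3(a_3-a_1)\leq a_3(S_3-3)$, and $S_3\geq3$. So $3$ is good.
\end{case}

\begin{case}
$q=1$. Here $a_1+2q\geq4=s_2$, so $2$ is good.
\end{case}

\begin{case}
$q\geq2$. If $a_1=q+1$, then $\Phi_1\leq q+1\leq s_1+q-2$, so $1$ is good. Let $a_1\geq q+2$. If $\sH=L_q$, then $a_1+2q\geq3q+2=s_2$, so $2$ is good. If $\sH=R_q$ and $\abs{W_1}\geq a_1-q+3$, then $\Phi_1\leq a_1(a_1-q-1)+1$ by Lemma \ref{lem:clique}(c), so $1$ is good.

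What is left is $\sH=R_q$ with $a_1\leq a_2\leq\abs{W_1}\leq a_1-q+2$. This forces $q=k=2$ and $n=2a_1\geq8$. Here \eqref{eq:goal} reads $n\geq9$, so suppose $n=8$. Each of the $16$ edges between $A_1$ and $A_2$ lies in $G_1$ or $G_2$. By Lemma \ref{lem:clique}(a), at most two at each vertex of $A_i$ lie in $G_i$. So equality holds at every vertex, and none of these edges lies in both graphs. Those in $G_1$ then form a $2$-factor, a contradiction.\qedhere
\end{case}
\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}
Section \ref{sec:colorings} gives a coloring of the required form, and Lemma \ref{lem:main} shows that it is optimal.\qed

\subsection{Proof of Theorem \ref{thm:C}}
By Lemmas \ref{lem:long} and \ref{lem:main}, a $C_q$-polychromatic coloring with $k>\max\{r,2\}$ colors satisfies \eqref{eq:goal}. So the coloring of Section \ref{sec:colorings} is optimal whenever it has at least two colors. It has only one color exactly when $q\geq2$ and $n\leq3q+2$, and then the polychromatic number is $1$ or $2$.

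In this range $n\geq6$, and we apply Theorem \ref{thm:ramsey}. There is no polychromatic $2$-coloring if $c=4$. For even $c\geq6$ one would need $n\leq3c/2-2$, that is, $n\geq3q+4$. For odd $c$, one exists if and only if $n\leq2c-2$, that is, $n\geq2q+2$.\qed

\begin{thebibliography}{99}

\bibitem{A} M. Axenovich, J. Goldwasser, R. Hansen, B. Lidick\'y, R. R. Martin, D. Offner, J. Talbot and M. Young, Polychromatic colorings of complete graphs with respect to 1-, 2-factors and Hamiltonian cycles, \emph{J. Graph Theory} 87 (2018), 660--671.

\bibitem{BC} J. A. Bondy and V. Chv\'atal, A method in graph theory, \emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{BK} M. Buci\'c and A. Khamseh, The $(t-1)$-chromatic Ramsey number for paths, arXiv:2101.00779.

\bibitem{CS} G. Chartrand and S. Schuster, On the existence of specified cycles in complementary graphs, \emph{Bull. Amer. Math. Soc.} 77 (1971), 995--998.

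\bibitem{FS} R. J. Faudree and R. H. Schelp, All Ramsey numbers for cycles in graphs, \emph{Discrete Math.} 8 (1974), 313--329.

\bibitem{GH} J. Goldwasser and R. Hansen, Polychromatic colorings of $1$-regular and $2$-regular subgraphs of complete graphs, arXiv:2009.08960.

\bibitem{GSS} A. Gy\'arf\'as, G. N. S\'ark\"ozy and S. Selkow, Coverings by few monochromatic pieces: a transition between two Ramsey problems, arXiv:1304.0871.

\bibitem{KS} A. Khamseh and M. H. Safareh, The $(t-1)$-chromatic Ramsey number of cycles for three colours, arXiv:2611.11187.

\bibitem{K} G. N. Kopylov, Maximal paths and cycles in a graph, \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{O} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.

\bibitem{Ro} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H{o}s, I and II, \emph{J. Combin. Theory Ser. B} 15 (1973), 94--120.

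\end{thebibliography}
\end{document}
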